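\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\B}{\mathrm{B}}
\newcommand{\FT}{\mathrm{FT}_p(\mathfrak{sl}_2)}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ch}{\operatorname{ch}}

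\title[The affine Feigin--Tipunin algebra is quasi-lisse]
{An elementary proof that the affine Feigin--Tipunin algebra of $\sll_2$ is quasi-lisse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Nakatsuka and Sugimoto proved that the affine Feigin--Tipunin
algebra $\FT$ has twelve strong generators and that its associated variety is
the nilpotent cone of $\sll_2$. We give a short proof for all $p\geq1$,
starting from the definition. Besides the Wakimoto formulas, it uses the
positivity of one constant term and the freeness of a Fock space over a
polynomial ring. It needs no inverse Hamiltonian reduction, no short screening
operator, and no structure theorem for Virasoro or affine modules.
\end{abstract}

\maketitle

\section{Introduction}

A basic invariant of a vertex algebra $V$ is its associated variety $X_V$, the
Poisson variety defined by Zhu's $C_2$-algebra \cite{Z,Ar}. A finitely strongly
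generated vertex algebra is called \emph{quasi-lisse} if $X_V$ has finitely many
symplectic leaves \cite{AK}. This condition generalizes $C_2$-cofiniteness. It is
hard to verify when $V$ is defined as a kernel or as a cohomology group, since
such a definition supplies neither generators nor relations.

The construction of Feigin and Tipunin \cite{FT} is of this kind. It takes the
global sections of a bundle of lattice vertex algebras over a flag variety. In
rank one it gives the triplet algebra \cite{FT,Sug}, whose $C_2$-cofiniteness is
due to Adamovi\'c and Milas \cite{AM}. Creutzig, Nakatsuka and Sugimoto
\cite{CNS} studied the affine version
\[
 \FT=H^0\bigl(\SL\times_{\B}(\beta\gamma\otimes V_{\sqrt pA_1})\bigr),
 \qquad p\in\Z_{\geq1},
\]
which extends $V^k(\sll_2)$ at level $k=-2+\frac1p$. They identified it with a
screening kernel considered by Semikhatov and Tipunin \cite{ST}, the even part
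of the algebra $\mathcal V^{(p)}$ of \cite{Ad1,ACGY}, and proved that it is
quasi-lisse.

\subsection{Main results}
We give a new proof of the main theorem of \cite{CNS}, Theorem~A there, in the
precise form of \cite[Theorem 7.1]{CNS}.

\begin{thmA}[Theorem \ref{thm:main}]
For every $p\geq1$, the vertex algebra $\FT$ is strongly generated by the
currents $e,h,f$ and nine explicit vectors of conformal weight $2p$. These nine
vectors are nilpotent in the $C_2$-algebra, and the associated variety is the
nilpotent cone of $\sll_2$. In particular, $\FT$ is quasi-lisse.
\end{thmA}

The difficulty is to show that there are no sections other than the evident ones.
The fiber is a direct sum of Wakimoto modules $W_n$ of highest weights $2n$
$(n\in\Z)$, linked by the long screening operator $Q\colon W_n\to W_{n-1}$. The
multiplicity spaces for the $\SL$-action on $\FT$ are the kernels of $Q^{2n+1}$
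on $W_n$, and the following statement determines them.

\begin{thmB}[Proposition \ref{prop:onto} and Theorem \ref{thm:weyl}]
Let $n\geq0$, and let $\mathbb V^k(2n)$ be the Weyl module of highest weight
$2n$. There is an exact sequence of $V^k(\sll_2)$-modules
\[
 0\longrightarrow\mathbb V^k(2n)\longrightarrow W_n
 \xrightarrow{\ Q^{2n+1}\ }W_{-n-1}\longrightarrow0 .
\]
\end{thmB}

The resulting decomposition into Weyl modules is known. It was obtained for
$\mathcal V^{(p)}$ by Adamovi\'c, Creutzig, Genra and Yang \cite{ACGY}, and for
$\FT$ in \cite[Corollary 6.7]{CNS}. Both proofs start from the Virasoro module
structure of the triplet algebra and its modules, and transfer it to $\asl$ by
Adamovi\'c's inverse Hamiltonian reduction \cite{Ad2}. In \cite{CNS} this involves
composition series of relaxed highest weight modules and Felder complexes of short
screening operators. The later axiomatic approach of Sugimoto and Li \cite{SL}
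takes the Felder complexes as an input.

We replace this part of the theory by two arguments.
\begin{enumerate}
\item We consider the part of the fiber spanned by images of $\SL$-modules with
weights shifted by $-1$. On it, $Q^{2n+1}$ is surjective by $\sll_2$-theory. It
contains the extremal vectors of the $W_m$ with $m<0$, and it is stable under
three fields which generate these $W_m$ from those vectors.
\item The surjection splits over $\C[e_{-1},e_{-2},\dots]$, because $W_{-n-1}$ is
free over this ring. So the kernel needs no generator of $h_0$-weight greater than
$2n$. By the Sugawara formula, any generator beyond the lowest conformal weight
would have such a weight.
\end{enumerate}
There is one further saving. To exclude $X_{\FT}=\{0\}$, the proof in \cite{CNS}
appeals to an infinite family of simple modules \cite[Theorem 6.15]{CNS}. We only
observe that $e$ is not nilpotent in the $C_2$-algebra of the fiber. The map behind
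this observation appears in \cite[Remark 7.4]{CNS}. The results of \cite{CNS} on
simple modules, BRST reduction and quantum groups are neither used nor reproved here.

Several ingredients come from earlier work. The description of the multiplicity
spaces and the role of the shift by $-1$ go back to \cite{FT,Sug}. Generating a
lattice module from its extremal vectors by commuting fields is the idea of Feigin
and Stoyanovsky \cite{FS}; see also \cite{Ke}. The constant term in Lemma
\ref{lem:extremal} is Dyson's \cite{D}, although we do not need its value, and such
integrals are a classical way to show that screening operators are nonzero
\cite{TK}. The freeness in (2) is a basic feature of Wakimoto modules \cite{FF}.
Finally, the generators, the induction and the relation used in
\S\ref{sec:variety} are those of \cite[\S7.1]{CNS}, which has a precedent in
\cite{AM}. We include their proofs.

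\subsection{Outlook}
Argument (1) uses only that $\B$ acts by automorphisms of the fiber, together with
explicit products of vertex operators. It would be interesting to adapt it to
Feigin--Tipunin algebras of higher rank. We prove nothing in that direction.

\subsection*{Organization of the paper}
In \S\ref{sec:setup} we recall the definition of $\FT$ and the standard facts that
we use. Theorem B is proved in \S\ref{sec:modules}, and Theorem A in
\S\ref{sec:variety}.

\section{The affine Feigin--Tipunin algebra}\label{sec:setup}

\subsection{Wakimoto realization}
Fix $p\in\Z_{\geq1}$ and put $k=-2+\frac1p$. Let
$A=\beta\gamma\otimes V_{\sqrt pA_1}$ be the tensor product of the
$\beta\gamma$-system and the lattice vertex algebra of $\sqrt p\,\Z\alpha$, where
\[
 \beta(z)\gamma(w)\sim\frac1{z-w},\qquad \alpha(z)\alpha(w)\sim\frac2{(z-w)^2}.
\]
We write $Y(a,z)=\sum_ja_{(j)}z^{-j-1}$ and omit tensor signs and normal ordering
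signs. With $v_n=e^{-n\sqrt p\alpha}$ we have
\begin{equation}\label{eq:fock}
 A=\bigoplus_{n\in\Z}W_n,\qquad
 W_n=\C[\beta_{(-j)},\gamma_{(-j)},\alpha_{(-j)}\mid j\geq1]\,v_n .
\end{equation}
All inner products in the lattice are even, so we take the trivial cocycle. The
usual formula for a product of lattice vertex operators then reads
\begin{equation}\label{eq:product}
 Y(v_{\pm1},z_1)\cdots Y(v_{\pm1},z_N)\,v_n
 =\prod_{i<j}(z_i-z_j)^{2p}\prod_{i=1}^Nz_i^{\pm2pn}E(z_i)^{\pm1}\;v_{n\pm N},
\end{equation}
where $E(z)=\exp\bigl(-\sqrt p\sum_{j\geq1}\alpha_{(-j)}z^j/j\bigr)$. The long
screening operator
\[
 Q=\Res_z\beta(z)Y(v_{-1},z)\colon W_n\longrightarrow W_{n-1}
\]
is a zero mode, hence a derivation of $A$. It is denoted by $Q_+$ in \cite{CNS}.

We use the following standard OPE computations \cite{Wak,FF}, \cite[\S7]{F}. The
vectors
\[
 e=\beta,\qquad h=-2\gamma\beta-\tfrac1{\sqrt p}\alpha,\qquad
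 f=-\gamma^2\beta-\tfrac1{\sqrt p}\gamma\alpha+k\partial\gamma
\]
are annihilated by $Q$ and define a homomorphism $V^k(\sll_2)\to W_0$. It sends the
Sugawara vector to
$\beta\partial\gamma+\frac14\alpha^2+\frac{\sqrt p}2\partial\alpha$.

Consequently each $W_n$ is an $\asl$-module, and $Q$ commutes with the modes
$e_j,h_j,f_j$ and with $L_0$. The monomials in \eqref{eq:fock} are eigenvectors of
$L_0$ and $h_0$, whose eigenvalues are the sums of the following contributions:
\begin{equation}\label{eq:weights}
\begin{array}{c|cccc}
 &\beta_{(-j)}&\gamma_{(-j)}&\alpha_{(-j)}&v_n\\ \hline
 L_0&j&j-1&j&\Delta_n:=pn(n+1)\\
 h_0&2&-2&0&2n
\end{array}
\end{equation}
In particular, the lowest $L_0$-eigenspace of $W_n$ is $\C[\gamma_{(-1)}]v_n$. Note
that $\Delta_{-n-1}=\Delta_n$, $e_0v_n=0$ and $f_0v_n=2n\gamma v_n$.

\subsection{Global sections}
Let $\B\subset\SL$ be the lower Borel subgroup. We write $\sH,\sF$ for the standard
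basis of its Lie algebra, to distinguish it from the currents. Let $\sH$ act on
$W_n$ by $2n$, and let $\sF$ act by $Q$. The operator $Q$ is locally nilpotent,
since it commutes with $L_0$ and $\Delta_n\to\infty$ as $n\to-\infty$. Hence $\B$
acts on $A$ by automorphisms. By definition,
\[
 \FT=H^0(\SL\times_\B A)
 =\{\phi\in\C[\SL]\otimes A\mid\phi(gb)=b^{-1}\phi(g)\text{ for }b\in\B\},
\]
with pointwise products. The group $\SL$ acts on $\FT$ by left translation. This is
a rational action by automorphisms. The evaluation $\ev\colon\FT\to A$,
$\phi\mapsto\phi(1)$, is a $\B$-equivariant homomorphism of vertex algebras.

Let $L(m)$ be the simple $\SL$-module of highest weight $m$, and put
\[
 K_n=\Ker\bigl(Q^{2n+1}\colon W_n\to W_{-n-1}\bigr)\qquad(n\geq0).
\]

\begin{lemma}\label{lem:frobenius}
The map $\ev$ sends the space of $\SL$-highest weight vectors of weight $2n$ in $\FT$
isomorphically onto $K_n$, and odd highest weights do not occur. Moreover,
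$v_n\in K_n$.
\end{lemma}

\begin{proof}
As a $\B$-module, $L(m)$ is generated by one vector of weight $m$, with the single
relation that $\sF^{m+1}$ annihilates it. By Frobenius reciprocity \cite[I.3.4]{J},
composition with $\ev$ therefore gives
\[
 \Hom_{\SL}(L(m),\FT)\simeq\Hom_\B(L(m),A)
 \simeq\{w\in A\mid\sH w=mw,\ Q^{m+1}w=0\}.
\]
This proves the first assertion. The vector $Q^{2n+1}v_n$ has conformal weight
$\Delta_{-n-1}$, so it lies in $\C[\gamma_{(-1)}]v_{-n-1}$. All $h_0$-weights in this
space are negative, whereas $v_n$ has weight $2n\geq0$. Hence $Q^{2n+1}v_n=0$.
\end{proof}

The highest weight vectors span a vertex subalgebra of $\FT$, which we identify with
$\bigoplus_{n\geq0}K_n\subset A$ by means of $\ev$. Then
\begin{equation}\label{eq:decomp}
 \FT=\bigoplus_{n\geq0}\bigoplus_{j=0}^{2n}\sF^jK_n,\qquad \FT^{\SL}=K_0 .
\end{equation}
Since $e,h,f\in K_0$, we obtain a homomorphism $\iota\colon V^k(\sll_2)\to\FT$, and
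the actions of $\asl$ and $\SL$ commute.

\section{Free field $V^k(\sll_2)$-modules}\label{sec:modules}

\subsection{Surjectivity of screening operators}
Let $\C_{-1}$ be the one-dimensional $\B$-module of weight $-1$. Let $M\subset A$ be
the sum of the images of all $\B$-homomorphisms
\begin{equation}\label{eq:phi}
 \varphi\colon U\otimes\C_{-1}\longrightarrow A,\qquad
 U\text{ a finite-dimensional $\SL$-module}.
\end{equation}
Taking direct sums, we see that each element of $M$ lies in the image of a single
such $\varphi$. Geometrically, $M$ consists of the values at the base point of the
global sections of our bundle twisted by $\mathcal O(1)$.

\begin{lemma}\label{lem:stable}
The space $M$ is stable under all modes of $\beta$, $v_1$ and $\gamma v_1$.
\end{lemma}

\begin{proof}
We have $\beta\in K_0$, $v_1\in K_1$ and $\gamma v_1=\frac12f_0v_1\in K_1$. So each of
these vectors lies in the image of a $\B$-homomorphism $\psi\colon L(m)\to A$, with
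$m=0$ or $2$. Let $\varphi$ be as in \eqref{eq:phi} and let $j\in\Z$. Since $\B$ acts
by automorphisms,
\[
 L(m)\otimes(U\otimes\C_{-1})\longrightarrow A,\qquad
 x\otimes y\longmapsto\psi(x)_{(j)}\varphi(y)
\]
is a $\B$-homomorphism. It is again of the form \eqref{eq:phi}, so its image lies in $M$.
\end{proof}

\begin{lemma}\label{lem:extremal}
We have $v_{-n-1}\in M$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Put $N=2n+1$ and $w=\gamma^Nv_n$. The vector $Q^Nw\in W_{-n-1}$ has conformal weight
$\Delta_{-n-1}$ and $h_0$-weight $-2n-2$. By \eqref{eq:weights}, it equals
$c\,v_{-n-1}$ for a scalar $c$. The coefficient of the vacuum in
$\beta(z_1)\cdots\beta(z_N)\gamma^N$ is $N!/(z_1\cdots z_N)$. Writing $\CT$ for the
constant term, we find from \eqref{eq:product} that
\[
 c=N!\,\CT\prod_{i<j}(z_i-z_j)^{2p}\prod_{i}z_i^{-2pn}
  =N!\,\CT\prod_{i<j}\Bigl(\frac{(z_i-z_j)^2}{z_iz_j}\Bigr)^{p}.
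\]
The constant term is the average over the torus $|z_1|=\dots=|z_N|=1$, on which
$(z_i-z_j)^2/(z_iz_j)=-|z_i-z_j|^2$. Hence $c\neq0$.

Also $Q^{N+1}w=0$, because $\Delta_{-n-2}>\Delta_n$. Since $\sH w=(N-1)w$, there is a
$\B$-homomorphism $L(N)\otimes\C_{-1}\to A$ sending the highest weight vector to $w$.
Its image contains $Q^Nw=c\,v_{-n-1}$.
\end{proof}

\begin{lemma}\label{lem:generate}
We have $W_m\subset M$ for all $m<0$.
\end{lemma}

\begin{proof}
Put $\gamma_+(z)=\sum_{j\geq1}\gamma_{(-j)}z^{j-1}$. Let $N\geq0$ and
$\epsilon_1,\dots,\epsilon_N\in\{0,1\}$. The modes of $\gamma$ commute with each
other, so \eqref{eq:product} gives
\[
 Y(\gamma^{\epsilon_1}v_1,z_1)\cdots Y(\gamma^{\epsilon_N}v_1,z_N)\,v_{m-N}
 =D(z_1,\dots,z_N)\prod_{i=1}^N\gamma_+(z_i)^{\epsilon_i}E(z_i)\;v_m
\]
for a nonzero Laurent polynomial $D$ with complex coefficients. All coefficients of
the left-hand side lie in $M$, by Lemmas \ref{lem:stable} and \ref{lem:extremal}.
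Apply any linear functional on $A$ that vanishes on $M$. The resulting identity holds
in the integral domain $\C[\![z_1,\dots,z_N]\!][z_1^{-1},\dots,z_N^{-1}]$, so we may
cancel $D$. It follows that all coefficients of
$\prod_i\gamma_+(z_i)^{\epsilon_i}E(z_i)\,v_m$ lie in $M$.

This says that $Rv_m\subset M$, where
$R\subset\C[\gamma_{(-j)},\alpha_{(-j)}\mid j\geq1]$ is the subalgebra generated by
the coefficients of $E(z)$ and $\gamma_+(z)E(z)$. Since $E(0)=1$, the series
$\log E(z)$ and $E(z)^{-1}$ have coefficients in $R$, and hence so does
$\gamma_+(z)$. Thus $R$ contains every $\alpha_{(-j)}$ and every $\gamma_{(-j)}$.
Applying the modes $\beta_{(-j)}$, which preserve $M$, we obtain $W_m\subset M$.
\end{proof}

\begin{proposition}\label{prop:onto}
For $n\geq0$, the following sequence of $\asl$-modules is exact:
\begin{equation}\label{eq:ses}
 0\longrightarrow K_n\longrightarrow W_n\xrightarrow{\ Q^{2n+1}\ }W_{-n-1}
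 \longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Only surjectivity needs proof. Let $w\in W_{-n-1}$, so that $\sH w=(-2n-2)w$. By
Lemma \ref{lem:generate}, $w=\varphi(y\otimes1)$ for some $\varphi$ as in
\eqref{eq:phi} and some $y\in U$, which we may take of weight $-2n-1$. As $U$ is a
finite-dimensional $\SL$-module, $y=\sF^{2n+1}y'$ for some $y'$ of weight $2n+1$.
Then $\varphi(y'\otimes1)$ lies in $W_n$, and $Q^{2n+1}$ maps it to $w$.
\end{proof}

\subsection{Weyl modules}
The Weyl module $\mathbb V^k(m)$ is the $\asl$-module of level $k$ induced from the
$\sll_2[t]$-module $L(m)$, on which $t\,\sll_2[t]$ acts by zero. In particular,
$\mathbb V^k(0)=V^k(\sll_2)$.

\begin{theorem}\label{thm:weyl}
For $n\geq0$, the $\asl$-module $K_n$ is generated by $v_n$ and is isomorphic to
$\mathbb V^k(2n)$. In particular, $\iota$ is an isomorphism onto $\FT^{\SL}$.
\end{theorem}

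\begin{proof}
Write $\ch$ for the trace of $z^{h_0}q^{L_0}$. By \eqref{eq:weights} and \eqref{eq:ses},
\[
 \ch K_n=\ch W_n-\ch W_{-n-1}
 =\frac{q^{\Delta_n}(z^{2n}+z^{2n-2}+\dots+z^{-2n})}
 {\prod_{j\geq1}(1-z^2q^j)(1-q^j)(1-z^{-2}q^j)}=\ch\mathbb V^k(2n).
\]
So the $L_0$-eigenspaces of $K_n$ are finite-dimensional, and the lowest one is the
copy of $L(2n)$ generated by $v_n$. This gives a homomorphism
$\mathbb V^k(2n)\to K_n$. Since the characters agree, it suffices to show that its
cokernel $C$ is zero.

Suppose that $C\neq0$, and let $\Delta>\Delta_n$ be its lowest conformal weight. The
corresponding eigenspace is a finite-dimensional $\sll_2$-module annihilated by
$t\,\sll_2[t]$. Choose in it a highest weight vector $\bar w\neq0$, of weight
$2m\geq0$. The Sugawara formula gives
\[
 \Delta=\frac{2m(2m+2)}{4(k+2)}=\Delta_m ,
\]
so $m>n$. Lift $\bar w$ to a vector $w\in K_n$ of $h_0$-weight $2m$. By
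\eqref{eq:weights}, every monomial in $W_n$ of $h_0$-weight greater than $2n$
contains a factor $\beta_{(-j)}=e_{-j}$. Thus $w\in\sum_{j\geq1}e_{-j}W_n$.

By \eqref{eq:fock}, $W_{-n-1}$ is a free module over $\C[e_{-1},e_{-2},\dots]$. Hence
\eqref{eq:ses} splits over this ring, and there is a projection $W_n\to K_n$ that
commutes with all $e_{-j}$, $j\geq1$. Applying it to $w$ gives
$w\in\sum_{j\geq1}e_{-j}K_n$, and so $\bar w\in\sum_{j\geq1}e_{-j}C$. All conformal
weights in the last space exceed $\Delta$, a contradiction.
\end{proof}

\section{Associated variety}\label{sec:variety}

For a vertex algebra $V$, let $R_V=V/\operatorname{span}\{a_{(-2)}b\mid a,b\in V\}$.
The $(-1)$-st and $0$-th products make $R_V$ a Poisson algebra, functorially in $V$,
and $X_V=\operatorname{Specm}R_V$. The classes of a set of strong generators generate
$R_V$. We have $R_{V^k(\sll_2)}=\mathrm S(\sll_2)$, and we identify
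$X_{V^k(\sll_2)}=\sll_2^*$ with $\sll_2$ by the invariant form. Let
$\mathcal N\subset\sll_2$ be the nilpotent cone.

Define the sections
\[
 x_{ij}=f_0^i\,\sF^jv_1\in\FT\qquad(0\leq i,j\leq2).
\]
They have conformal weight $2p$. Their values $\ev(x_{ij})=f_0^iQ^je^{-\sqrt p\alpha}$
are the vectors listed in \cite[Theorem 7.1]{CNS}.

\begin{theorem}\label{thm:main}
Let $p\geq1$.
\begin{enumerate}
\item The vertex algebra $\FT$ is strongly generated by $e,h,f$ and the $x_{ij}$. Each
$x_{ij}$ is nilpotent in $R_{\FT}$.
\item The embedding $\iota\colon V^k(\sll_2)\hookrightarrow\FT$ induces an isomorphism
of Poisson varieties $X_{\FT}\simeq\mathcal N$. In particular, $\FT$ is quasi-lisse.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:decomp} and Theorem \ref{thm:weyl}, the commuting derivations $f_0$
and $\sF$ are locally nilpotent on $\FT$, and $f_0^3v_1=\sF^3v_1=0$. They therefore
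preserve the span $T$ of the twelve vectors, and also the space
\[
 S=\operatorname{span}\{a^1_{(-j_1)}\cdots a^r_{(-j_r)}\mathbf 1
 \mid r\geq0,\ a^i\in T,\ j_i\geq1\}.
\]
The case $N=1$ of \eqref{eq:product} gives
\begin{equation}\label{eq:lattice}
 (v_1)_{(-2pn-1)}v_n=v_{n+1},\qquad (v_1)_{(-1)}v_1=0 .
\end{equation}
By the first relation, $v_n\in S$ for all $n\geq0$. Since $S$ is stable under $f_0$
and under the negative modes of $e,h,f$, Theorem \ref{thm:weyl} gives $K_n\subset S$.
Since $S$ is stable under $\sF$, \eqref{eq:decomp} gives $S=\FT$.

For $s,t\in\C$, apply the automorphism $\exp(sf_0+t\sF)$ to the second relation in
\eqref{eq:lattice}. It shows that $\sum_{i,j}\frac{s^it^j}{i!\,j!}x_{ij}$ has square
zero in the commutative algebra $R_{\FT}$. Each $x_{ij}$ is a linear combination of
these elements, so it is nilpotent.

(2) By (1), $\mathrm S(\sll_2)$ surjects onto the quotient of $R_{\FT}$ by its
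nilradical. Hence $\iota$ identifies $X_{\FT}$ with a closed Poisson subvariety
$X\subset\sll_2$. The kernel of $\mathrm S(\sll_2)\to R_{\FT}$ is a graded Poisson
ideal, so $X$ is stable under scaling and conjugation. Under these operations the
non-nilpotent elements form one orbit, which is dense in $\sll_2$, and the nonzero
nilpotent elements form one orbit, which is dense in $\mathcal N$. It therefore
suffices to show that $X\neq\sll_2$ and $X\not\subset\{0\}$.

For the first claim, put $y=x_{01}=\sF v_1$ and $u=y_{(-1)}y$. By \eqref{eq:lattice}
and $\sF^3v_1=0$,
\[
 0=\sF^3\bigl((v_1)_{(-1)}v_1\bigr)=3(\sF y)_{(-1)}y+3y_{(-1)}(\sF y)=3\sF u .
\]
As $\sH u=0$, the vector $u$ is $\SL$-invariant. So it lies in $V^k(\sll_2)$ by
Theorem \ref{thm:weyl}. Its class $P\in\mathrm S(\sll_2)$ vanishes on $X$, since $y$
is nilpotent in $R_{\FT}$. To see that $P\neq0$, map it to
$R_{W_0}=\C[\beta,\gamma,\alpha]$, which is obtained from $W_0$ by setting the
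variables with $j\geq2$ in \eqref{eq:fock} equal to zero. The class of
$\ev(y)=Qv_1=\Res_zz^{-2p}\beta(z)E(z)^{-1}\mathbf 1$ in this polynomial ring is
\[
 \Res_z z^{-2p}\beta\exp(\sqrt p\,\alpha z)
 =\frac{\beta\,(\sqrt p\,\alpha)^{2p-1}}{(2p-1)!}\neq0,
\]
and the image of $P$ is its square. Thus $P\neq0$ and $X\neq\sll_2$.

For the second claim, note that $\ev$ induces an algebra homomorphism
\[
 R_{\FT}\longrightarrow R_A=\C[\beta,\gamma]\otimes R_{V_{\sqrt pA_1}},\qquad
 e\longmapsto\beta\otimes1 .
\]
The second tensor factor is nonzero: the standard conformal grading of
$V_{\sqrt pA_1}$ is non-negative, so every $a_{(-2)}b$ lies in positive degrees. Hence
$e$ is not nilpotent in $R_{\FT}$. By the Nullstellensatz, the linear function $e$
does not vanish identically on $X$, so $X\not\subset\{0\}$.

We conclude that $X=\mathcal N$. Its symplectic leaves are the two nilpotent orbits,
so $\FT$ is quasi-lisse.
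\end{proof}

\begin{remark}
In \cite{CNS} the map $\ev$ is shown to be injective, and $\FT$ is identified with its
image in $A$. We have not used this fact, and it is not needed to obtain Theorem
\ref{thm:main} for the image. Indeed, part (1) and the inclusion $X\subset\mathcal N$
pass to quotients, and the proof of $X\not\subset\{0\}$ applies to the image without
change.
\end{remark}

\begin{thebibliography}{ACGY}

\bibitem[Ad1]{Ad1} D. Adamovi\'c, \emph{A realization of certain modules for the $N=4$
superconformal algebra and the affine Lie algebra $A_2^{(1)}$}, Transform. Groups
\textbf{21} (2016), 299--327.

\bibitem[Ad2]{Ad2} D. Adamovi\'c, \emph{Realizations of simple affine vertex algebras
and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math.
Phys. \textbf{366} (2019), 1025--1067.

\bibitem[ACGY]{ACGY} D. Adamovi\'c, T. Creutzig, N. Genra and J. Yang, \emph{The vertex
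algebras $\mathcal R^{(p)}$ and $\mathcal V^{(p)}$}, Comm. Math. Phys. \textbf{383}
(2021), 1207--1241.

\bibitem[AM]{AM} D. Adamovi\'c and A. Milas, \emph{On the triplet vertex algebra
$\mathcal W(p)$}, Adv. Math. \textbf{217} (2008), 2664--2699.

\bibitem[Ar]{Ar} T. Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on
vertex algebras}, Math. Z. \textbf{270} (2012), 559--575.

\bibitem[AK]{AK} T. Arakawa and K. Kawasetsu, \emph{Quasi-lisse vertex algebras and
modular linear differential equations}, in: Lie Groups, Geometry, and Representation
Theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018, 41--57.

\bibitem[CNS]{CNS} T. Creutzig, S. Nakatsuka and S. Sugimoto, \emph{Quasi-lisse
extension of affine $\sll_2$ \`a la Feigin--Tipunin}, Adv. Math. \textbf{448} (2024),
109717. Statement numbers refer to arXiv:2306.13568.

\bibitem[D]{D} F. J. Dyson, \emph{Statistical theory of the energy levels of complex
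systems. I}, J. Math. Phys. \textbf{3} (1962), 140--156.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Affine Kac--Moody algebras and
semi-infinite flag manifolds}, Comm. Math. Phys. \textbf{128} (1990), 161--189.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \emph{Functional models for
representations of current algebras and semi-infinite Schubert cells}, Funct. Anal.
Appl. \textbf{28} (1994), 55--72.

\bibitem[FT]{FT} B. Feigin and I. Tipunin, \emph{Logarithmic CFTs connected with simple
Lie algebras}, arXiv:1002.5047.

\bibitem[F]{F} E. Frenkel, \emph{Lectures on Wakimoto modules, opers and the center at
the critical level}, arXiv:math/0210029; see also Adv. Math. \textbf{195} (2005),
297--404.

\bibitem[J]{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed.,
Amer. Math. Soc., 2003.

\bibitem[Ke]{Ke} T. Kenzhaev, \emph{Semi-infinite construction of one-dimensional
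lattice vertex superalgebras}, arXiv:2306.11603.

\bibitem[ST]{ST} A. Semikhatov and I. Tipunin, \emph{Logarithmic $\widehat{s\ell}(2)$
CFT models from Nichols algebras. I}, J. Phys. A \textbf{46} (2013), 494011.

\bibitem[Sug]{Sug} S. Sugimoto, \emph{On the Feigin--Tipunin conjecture}, Selecta Math.
(N.S.) \textbf{27} (2021), Paper No. 86.

\bibitem[SL]{SL} S. Sugimoto and H. Li, \emph{A Lie algebraic pattern behind logarithmic
CFTs}, arXiv:2409.07381.

\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, \emph{Fock space representations of the
Virasoro algebra. Intertwining operators}, Publ. Res. Inst. Math. Sci. \textbf{22}
(1986), 259--327.

\bibitem[Wak]{Wak} M. Wakimoto, \emph{Fock representations of the affine Lie algebra
$A_1^{(1)}$}, Comm. Math. Phys. \textbf{104} (1986), 605--609.

\bibitem[Z]{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

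\end{thebibliography}

\end{document}
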